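\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\bf On the Inadmissibility of Every Equivariant Predictive Density\\ when Location and Scale are Unknown}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
{\small
We study the estimation of a density on $\R^d$ from an i.i.d.\ sample when location and scale are both unknown. Under integrated $L_2$ loss and under Kullback--Leibler loss, we prove that no estimator which is equivariant under changes of location and scale is admissible. This holds in every dimension, including $d=1$, and for finite samples. The shape of the density may be known or unknown. We only assume that the standardized densities are uniformly bounded and have a uniformly bounded moment of some positive order. In particular, the minimum risk equivariant (MRE) predictive density is inadmissible in every location-scale family with a bounded density and some finite moment, and every affine equivariant estimator of a log-concave density is inadmissible. For $L_1$ loss, we obtain Bayes and MRE predictive densities as posterior quantiles. For known shapes under mild tail conditions, we then construct a density which dominates the MRE density, again in every dimension. These results address the unknown scale problem raised by Kubokawa, Marchand and Strawderman (2014).

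\medskip
\noindent{\it AMS 2020 subject classifications:} 62C15, 62C20, 62F15, 62G07.

\noindent{\it Keywords and phrases:} Equivariance, Exchangeability, Inadmissibility, Kullback--Leibler loss, $L_1$ loss, $L_2$ loss, Location-scale family, Log-concave density, Predictive density, Stein estimation.
}

\section{Introduction}

\subsection{The model and problem}

Let $X_1,\ldots,X_n,Y$ be i.i.d.\ in $\R^d$ with Lebesgue density
\begin{equation}\label{model}
q_\theta(y)=|\Sigma|^{-1}\,q\big(\Sigma^{-1}(y-\mu)\big),\qquad \theta=(\mu,\Sigma)\in G,\quad q\in\Q ,
\end{equation}
where $|\Sigma|=\det\Sigma$. We identify $\theta$ with the map $z\mapsto\mu+\Sigma z$, and treat two groups $G$ of such maps together.
\begin{itemize}
\item In the {\it scalar case}, $\Sigma=\sigma I_d$ with $\sigma>0$, and we put $n_0=2$.
\item In the {\it matrix case}, $\Sigma$ is lower triangular with positive diagonal, and we put $n_0=d+1$.
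\end{itemize}
Throughout, $n\ge n_0$. The set $\Q$ of shapes is nonempty. A single $q$ gives a location-scale family, and a larger $\Q$ gives a semiparametric or nonparametric model. Our main result applies to every subset $\Q$ of
\begin{equation}\label{class}
\Q_0=\Big\{q \hbox{ a density on }\R^d:\ q\le C,\ \int\|z\|^{\alpha}q(z)\,dz\le C\Big\},
\end{equation}
where $C<\infty$ and $\alpha>0$ are arbitrary constants.

A predictive density $\hat q(y;X)$, based on $X=(X_1,\ldots,X_n)$, is judged by its frequentist risk $R(\theta,q,\hat q)$ under one of the losses
$$
L_1=\int|\hat q-q_\theta|\,dy,\qquad L_2=|\Sigma|\int(\hat q-q_\theta)^2\,dy,\qquad L_{KL}=\int q_\theta\log\frac{q_\theta}{\hat q}\,dy .
$$
The factor $|\Sigma|$ makes $L_2$ invariant and has no effect on dominance. We call $\hat q$ {\it equivariant} if $\hat q(gy;gx)=|\Sigma|^{-1}\hat q(y;x)$ for all $g=(\mu,\Sigma)\in G$, where $gx=(gx_1,\ldots,gx_n)$. In the scalar case this only asks that the estimate not depend on the origin or the unit of measurement. The question is whether such an estimator can be admissible.

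\subsection{Motivation and overview of findings}

Kubokawa, Marchand and Strawderman (2014) studied integrated $L_2$ and $L_1$ losses with known scale. For scale mixtures of normals they showed that the MRE predictive density is inadmissible under $L_2$ loss when $d\ge3$. Under $L_1$ loss they improved on a plug-in density when $d\ge 4$. They left models with unknown scale as an open problem. Our findings concern {\bf (A)} known shapes, {\bf (B)} unknown shapes, and {\bf (C)} $L_1$ loss.

\begin{enumerate}
\item[{\bf (A)}] Under $L_{KL}$, either invariance alone is compatible with admissibility. The MRE density is admissible for a normal location model with $d\le2$ (Brown, George and Xu, 2008; see Takanashi and McAlinn, 2026, for infinitely divisible location models), and for Gamma scale models (Komaki, 2026).

With both parameters unknown, the finite sample results we know of concern normal or spherically symmetric models. Kato (2009) proved inadmissibility under $L_{KL}$ for normal models with $d\ge3$, and Fourdrinier, Marchand and Strawderman (2019) extended this to jointly spherically symmetric models. Maruyama and Strawderman (2012) treated normal models under the reversed Kullback--Leibler loss. For $L_{KL}$ and $d\le 2$, Boisbunon and Maruyama (2014) settled the normal case with $n=2$ and conjectured the result for all $n$. For other location-scale families, Komaki (2006, 2007) obtained improvements asymptotically as $n\to\infty$.

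Theorem \ref{main} gives finite sample inadmissibility, under $L_2$ and under $L_{KL}$, in every dimension and for every bounded $q$ with a moment of positive order. It needs no symmetry, unimodality or smoothness.

\item[{\bf (B)}] When $q$ is unknown, there is in general no best equivariant estimator. Each prior on $\Q$, combined with right Haar measure on $G$, gives a candidate. Theorem \ref{main} shows that all of them are inadmissible, as is every other equivariant estimator. A single competitor improves on the given estimator simultaneously for all $\theta\in G$ and $q\in\Q_0$.

The proof has two steps. First, a separation argument shows that an equivariant estimator which cannot be improved must be generalized Bayes for priors with different degrees of homogeneity, or else for a prior whose marginal is not translation invariant. This step is in the spirit of Brown (1980), and the improvements use a studentized location, as in Stein (1964) and Brown (1968). Second, exchangeability of $X_1,\ldots,X_n,Y$ shows that a predictive density determines its marginal up to a constant. This excludes both possibilities.

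\item[{\bf (C)}] Under $L_1$ loss, Bhagwat and Marchand (2022) obtained scale expansion improvements on plug-in densities. They noted that Bayes and MRE densities were available only in special cases, where the posterior median happens to be a density. Proposition \ref{bayesL1} gives the general solution, with the median replaced by a suitable quantile. Theorem \ref{mainL1} shows that, with unknown scale, the MRE density is inadmissible in every dimension for a class of known shapes which includes the normal, Student, Cauchy, logistic, Laplace and exponential densities.
\end{enumerate}

Section \ref{prel} introduces standardized coordinates and three lemmas. Section \ref{secL2} treats $L_2$ and $L_{KL}$ losses, and Section \ref{secL1} treats $L_1$ loss. A moment bound is proved in the Appendix.

\section{Definitions and preliminary results}\label{prel}

\subsection{Standardized coordinates}\label{coord}

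For a sample $x$, put $s(x)=(\sum_i\|x_i-x_1\|^2)^{1/2}I_d$ in the scalar case. In the matrix case, let $s(x)$ be the lower triangular Cholesky factor of $\sum_i(x_i-x_1)(x_i-x_1)'$. We discard the invariant null set on which $s(x)$ is singular. Then $\gamma(x)=(x_1,s(x))$ belongs to $G$, and $\gamma(gx)=g\gamma(x)$. Define
$$
A=\gamma(X)^{-1}X,\qquad W=\gamma(X)^{-1}Y,\qquad T=X_{11}/s_{11}(X),
$$
where $X_{11}$ is the first coordinate of $X_1$. Every predictive density can be written as $\hat q(y;x)=|s(x)|^{-1}f(\gamma(x)^{-1}y;x)$ for a density $f(\cdot\,;x)$, which we call its standardized form. It is equivariant if and only if $f$ depends on $x$ only through $A$.

Write $X_i=\theta Z_i$ and $Y=\theta V$, with $Z_1,\ldots,Z_n,V$ i.i.d.\ from $q$, and let $(U,S)=\gamma(Z)$. Then $A=\gamma(Z)^{-1}Z$, $W=S^{-1}(V-U)$ and
$$
T=\frac{t+U_1}{S_{11}},\qquad\hbox{where } t=\frac{\mu_1}{\Sigma_{11}} .
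$$
Given $Z$, the density of $W$ is $\xi(w)=|S|\,q(U+Sw)$, and the losses become
$$
L_1=\int|f-\xi|,\qquad L_2=|S|^{-1}\int(f-\xi)^2,\qquad L_{KL}=\int\xi\log(\xi/f).
$$
So if $f$ depends on $x$ only through $(T,A)$, its risk depends on $\theta$ only through $t$. We write $E_{t,q}$ for expectation at $\theta=(te_1,I_d)$, where $e_1$ is the first coordinate vector, and $E_q$ when $t$ plays no role. Note that $s(X)=S$ at this $\theta$.

To treat $L_2$ and $L_{KL}$ together, define for densities $f$ and $g$
$$
\begin{array}{lll}
\omega=|S|^{-1}, & \Delta_{f,g}(w)=2\{g(w)-f(w)\}-\int(g^2-f^2) & \hbox{under } L_2,\\[3pt]
\omega=1, & \Delta_{f,g}(w)=\log\{g(w)/f(w)\} & \hbox{under } L_{KL}.
\end{array}
$$
Call $f$ {\it regular} if it is square integrable (under $L_2$), or positive a.e.\ (under $L_{KL}$). If $f$ is regular and $\Delta_{f,g}$ is bounded, then replacing $f$ by $g$ lowers the loss by $\omega\int\Delta_{f,g}\,\xi$. Moreover, $\Delta_{f,g}(w)$ is concave in $g$ and vanishes at $g=f$. Hence, for weights $k_j\ge0$ with $\sum_jk_j\le1$,
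\begin{equation}\label{concave}
\tilde f=f+\sum_jk_j(g_j-f)\quad\hbox{is a density, and}\quad \Delta_{f,\tilde f}\ge\sum_jk_j\,\Delta_{f,g_j}.
\end{equation}

\subsection{Some preliminary results}

Put $\Lambda=(1+|U_1|)\max(S_{11},1/S_{11})$, and for $r\ge1$ put $\ell_r(\tau)=\log^+(|\tau|/r)$. Since $T=(t+U_1)/S_{11}$ and $t=S_{11}T-U_1$, each of $\max(|T|,r)$ and $\max(|t|,r)$ is at most $\Lambda$ times the other. That is,
\begin{equation}\label{ratio}
|\ell_r(T)-\ell_r(t)|\le\log\Lambda\qquad\hbox{for all } t\in\R,\ r\ge1 .
\end{equation}

\begin{lemma}\label{moments}
Suppose that $\omega=1$, or that $\omega=|S|^{-1}$ and $n\ge n_0+1$. Then there is $\eps_0\in(0,1)$ such that $\sup_{q\in\Q_0}E_q\big[(\omega\Lambda^{\eps_0})^{4/3}\big]<\infty$.
\end{lemma}
\noindent{\bf Proof.} See the Appendix. \qed

\begin{lemma}\label{null}
Let $N\subset(\R^d)^j$ be $G$-invariant. If $N$ has probability zero for an i.i.d.\ sample from some bounded density $q$, then $N$ is Lebesgue null.
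\end{lemma}
\noindent{\bf Proof.} By invariance, $\int_N\prod_iq(u+\sigma x_i)\,dx=0$ for all $u\in\R^d$ and $\sigma>0$. By continuity of translation in $L_1$,
\begin{equation}\label{cluster}
\lim_{\sigma\to0}\int\prod_{i=1}^jq(u+\sigma x_i)\,du=\int q^j>0\qquad\hbox{for every } x .
\end{equation}
Integrating the first identity over $u$ and over $\sigma\in(0,1)$ shows that an everywhere positive function has integral zero over $N$. \qed

\medskip
The next lemma says that bounded perturbations suffice to identify a Bayes rule.

\begin{lemma}\label{proper}
Let $f(\cdot\,;i)$ and $\varphi(\cdot\,;i)$ be measurable families of densities indexed by a space with a finite measure $m$, and let each $f(\cdot\,;i)$ be regular. Suppose that $\iint\Delta_{f,g}\,\varphi\,dw\,dm\le0$ for every measurable family of densities $g(\cdot\,;i)$ for which $\Delta_{f,g}$ is bounded uniformly in $(w,i)$. Then $\varphi(\cdot\,;i)=f(\cdot\,;i)$ a.e., for $m$-almost every $i$.
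\end{lemma}
\noindent{\bf Proof.} Let $0<\eta\le1/2$. Under $L_{KL}$, take $g=f(1+\eta b)$ with $b=\I\{\varphi>f\}-\int_{\{\varphi>f\}}f$. This is a density, $\Delta_{f,g}$ is uniformly bounded, and
$$\int\Delta_{f,g}\,\varphi\ge\eta\int(\varphi-f)^+-\eta^2 .$$
Under $L_2$, put $h_\pm=\min\{(\varphi-f)^\pm,1\}$ and $h=h_+\int h_--h_-\int h_+$, and take $g=f+\eta h$. We have $\int h=0$, $h\ge-f$, $|h|\le1$ and $\int|h|\le2$. So $g$ is a density, $\Delta_{f,g}$ is uniformly bounded, and
$$\int\Delta_{f,g}\,\varphi\ge2\eta\int h(\varphi-f)-2\eta^2 .$$
In both cases the coefficient of $\eta$ is nonnegative, and it vanishes only if $\varphi=f$ a.e. Integrate with respect to $m$, divide by $\eta$, and let $\eta\to0$. \qed

\section{Equivariant predictive densities under $L_2$ and Kullback--Leibler losses}\label{secL2}

In this section the loss is $L_{KL}$ with $n\ge n_0$, or $L_2$ with $n\ge n_0+1$. We give $\Q_0$ the topology of weak convergence of probability measures. It is tight and closed, so it is a compact metrizable space.\footnote{Taking $q(z)$ to be the upper limit of the averages of $q$ over the balls of radius $1/j$ about $z$ makes $(q,z)\mapsto q(z)$ jointly measurable.}

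\subsection{Marginals of a predictive density}

\begin{definition}
A measurable function $M\ge0$ on $(\R^d)^n$, finite a.e.\ and not a.e.\ zero, is a marginal of $\hat q$ if $M(x)\,\hat q(y;x)$ agrees a.e.\ with a symmetric function of $(x_1,\ldots,x_n,y)$.
\end{definition}

The following lemma is a version of the fact that positive conditional densities determine a joint density (e.g., Besag, 1974).

\begin{lemma}\label{unique}
If $\hat q(y;x)>0$ for almost every $(x,y)$, then any two marginals of $\hat q$ are proportional a.e.
\end{lemma}
\noindent{\bf Proof.} Suppose that a function $r(x)$ agrees a.e.\ with a symmetric function of $(x,y)$. Then $r(x_1,\ldots,x_n)=r(x_2,\ldots,x_{n+1})$ a.e. Iterating gives $r(x_1,\ldots,x_n)=r(x_{n+1},\ldots,x_{2n})$ a.e., so $r$ is a.e.\ constant.

Let $M$ and $M'$ be marginals. Applying this observation to $r=\I\{M>0\}=\I\{M\hat q>0\}$ shows that $M>0$ a.e. Now apply it to $r=M'/M=(M'\hat q)/(M\hat q)$. \qed

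\medskip
Fix an equivariant $\hat q$ whose standardized form $f(\cdot\,;A)$ is regular. Fix also $\eps\in(0,\eps_0)$, and put $v(\tau)=\max(1,|\tau|)^{-\eps}$. By (\ref{ratio}),
\begin{equation}\label{vbound}
v(T)\le\Lambda^\eps\,v(t).
\end{equation}

\begin{definition}
A move is a pair $(k,g)$ of one of the two kinds below, where $g$ is a measurable family of densities for which $\Delta=\Delta_{f,g}$ is bounded uniformly in all its arguments.
\begin{itemize}
\item A local move has $k(T)=\I\{|T|\le r\}$ for some $r\ge1$, and $g=g(\cdot\,;T,A)$.
\item A global move has $k(T)=v(T)$ and $g=g(\cdot\,;A)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{obstruction}
\begin{enumerate}
\item[{\bf (a)}] Suppose that a probability measure $\nu$ on $\Q_0$ satisfies
$$\int E_q\big[\omega\,S_{11}^{\eps}\,\Delta(W;A)\big]\,d\nu(q)\le0\qquad\hbox{for every global move.}$$
Then $\hat q>0$ a.e., and $\hat q$ has a marginal $M$ with $M(2x)=\kappa\,2^{-\eps}M(x)$, where $\kappa>0$ depends neither on $\eps$ nor on $\nu$.
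\item[{\bf (b)}] There is no nonzero measure $\pi$ on $\R\times\Q_0$ with $\int v(t)\,d\pi<\infty$ such that
$$\int E_{t,q}\big[\omega\,k(T)\,\Delta(W;T,A)\big]\,d\pi(t,q)\le0\qquad\hbox{for every local move.}$$
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} For {\bf (a)}, put $K=G$, $\gamma_K=\gamma$, $\beta=\eps$ and $\pi=\delta_0\times\nu$. For {\bf (b)}, suppose that $\pi$ exists, and put $\beta=0$,
$$
K=\{(\mu,\Sigma)\in G:\mu_1=0\},\qquad \gamma_K(x)=\big(x_1-T(x)s(x)e_1,\ s(x)\big).
$$
In both cases $K$ is a closed subgroup containing the dilations, $\gamma_K(x)\in K$, and $\gamma_K(gx)=g\gamma_K(x)$ for $g\in K$. The maximal invariant $\gamma_K(x)^{-1}x$ is $A$ in case {\bf (a)}, and is equivalent to $(T,A)$ in case {\bf (b)}.

\medskip
\noindent{\it Step 1: averaging over $K$.} This is the usual Haar measure calculation (e.g., Eaton, 1989). For $g=(\mu,\Sigma)\in K$, let $\chi(g)=\Sigma_{11}^\beta$ under $L_{KL}$ and $\chi(g)=\Sigma_{11}^\beta|\Sigma|^{-1}$ under $L_2$. Then $\chi$ is multiplicative, and $\chi(\gamma_K(X))=\omega S_{11}^\beta$ at $\theta=(te_1,I_d)$. With $dg$ a left Haar measure on $K$, define for $j=n,n+1$
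$$
M_j(x_1,\ldots,x_j)=\int\!\!\int_K\chi(g)\,|\Sigma|^j\prod_{i=1}^jq(gx_i-te_1)\,dg\,d\pi(t,q).
$$
These functions are symmetric, and $\int M_{n+1}(x,y)\,dy=M_n(x)$. For $h\in K$ with linear part $\Sigma_h$,
\begin{equation}\label{homog}
M_j(hx)=c_K(h)\,\chi(h)^{-1}\,|\Sigma_h|^{-j}\,M_j(x),
\end{equation}
where $c_K(h)>0$ is defined by $\int F(gh)\,dg=c_K(h)\int F(g)\,dg$.

Choose $\rho_0>0$ on $K$ with $\int\rho_0(g^{-1})\chi(g)\,dg=1$, and put $\rho(x)=\rho_0(\gamma_K(x))$. By left invariance, $\chi(\gamma_K(x))=\int_K\rho(g^{-1}x)\chi(g)\,dg$. Insert this in the expectation below and substitute $(x,y)\to(gx,gy)$. For every $K$-invariant $\Phi\ge0$, we obtain
\begin{equation}\label{haar}
\int E_{t,q}\big[\omega S_{11}^\beta\,\Phi(X,Y)\big]\,d\pi=\iint\rho(x)\,\Phi(x,y)\,M_{n+1}(x,y)\,dx\,dy .
\end{equation}
Take $\Phi=1$ in case {\bf (a)} and $\Phi=v(T)$ in case {\bf (b)}. By Lemma \ref{moments} and (\ref{vbound}),
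\begin{equation}\label{finite}
0<\int\rho M_n\,dx<\infty\ \hbox{ in case {\bf (a)}},\qquad 0<\int v(T)\,\rho M_n\,dx<\infty\ \hbox{ in case {\bf (b)}}.
\end{equation}
In particular, $M_n$ is finite a.e.\ and not a.e.\ zero.

\medskip
\noindent{\it Step 2: $M_n$ is a marginal of $\hat q$.} Where $0<M_n(x)<\infty$, put
$$\varphi(w;x)=|s(x)|\,M_{n+1}(x,\gamma(x)w)/M_n(x),$$
and put $\varphi=f$ elsewhere. This is a density in $w$. By (\ref{homog}), it depends on $x$ only through the maximal invariant. By (\ref{haar}), the hypothesis of the lemma reads
$$\int\Big\{\int\Delta\,\varphi\,dw\Big\}\,\rho(x)M_n(x)\,dx\le0,$$
where in case {\bf (b)} the outer integral is over $\{|T|\le r\}$ and $r\ge 1$ is arbitrary. These measures are finite by (\ref{finite}). Lemma \ref{proper}, with the maximal invariant as index, therefore gives
$$M_{n+1}(x,y)=M_n(x)\,\hat q(y;x)\quad\hbox{a.e.}$$
So $M_n$ is a marginal of $\hat q$. Next, the set $N=\{(x,y):\hat q(y;x)=0\}$ is $G$-invariant, and $M_{n+1}=0$ a.e.\ on $N$. By (\ref{haar}), $N$ has probability zero under some $q\in\Q_0$. By Lemma \ref{null}, $\hat q>0$ a.e. Taking $h$ in (\ref{homog}) to be the dilation by $2$ completes the proof of {\bf (a)}.

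\medskip
\noindent{\it Step 3: a contradiction in case {\bf (b)}.} For $b\in\R^d$, write $x+b=(x_1+b,\ldots,x_n+b)$. Since $\hat q$ is translation equivariant, $M_n(x+b)$ is also a marginal of $\hat q$. Lemma \ref{unique} gives $M_n(x+b)=c(b)M_n(x)$ a.e., with $c(b)>0$. Translating twice shows that $c(2b)=c(b)^2$. On the other hand, $M_n(2x)$ is a constant multiple of $M_n(x)$ by (\ref{homog}), so computing $M_n(2x+2b)$ in two ways gives $c(2b)=c(b)$. Hence $c\equiv1$. By Fubini's theorem, $M_n$ agrees a.e.\ with a function of the differences $x_i-x_1$.

For $\tau\in\R$, the map $x\mapsto x+\tau s(x)e_1$ preserves Lebesgue measure, the differences and $\gamma_K(x)$, and it adds $\tau$ to $T$. Thus the image of $\rho M_n\,dx$ under $T$ is a nonzero translation invariant measure on $\R$. Since $\eps<1$, the function $v$ has infinite integral with respect to any such measure. This contradicts (\ref{finite}). \qed

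\subsection{Inadmissibility in every dimension}

\begin{theorem}\label{main}
Let $d\ge1$, and let the loss be $L_{KL}$ with $n\ge n_0$ or $L_2$ with $n\ge n_0+1$. Let $\hat q$ be any equivariant predictive density. For every $\eps>0$, there are a predictive density $\tilde q$ and a constant $c>0$ such that
\begin{equation}\label{gain}
R(\theta,q,\tilde q)\le R(\theta,q,\hat q)-c\,\Big(1+\frac{|\mu_1|}{\Sigma_{11}}\Big)^{-\eps}\qquad\hbox{for all }\theta\in G,\ q\in\Q_0 .
\end{equation}
Moreover, $\hat q$ is inadmissible in model (\ref{model}) for every nonempty $\Q\subset\Q_0$.
\end{theorem}
\noindent{\bf Proof.} The last statement follows from (\ref{gain}) if $\hat q$ has finite risk somewhere in the model. Otherwise, $\hat q$ is dominated by the estimator which always reports a fixed member of $\Q$.

If $f(\cdot\,;A)$ fails to be regular on a set of samples of positive Lebesgue measure, then Lemma \ref{null} shows that $\hat q$ has infinite risk everywhere, and (\ref{gain}) holds with $\tilde q=\hat q$. After a change on a null set, we may therefore assume that $f$ is regular. Since (\ref{gain}) becomes stronger as $\eps$ decreases, it suffices to prove it for all $\eps\in(0,\eps_0)$ with at most one exception.

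\medskip
\noindent{\it Step 1: compactification.} To each move, attach the function
$$D(t,q)=E_{t,q}\big[\omega\,k(T)\,\Delta(W;T,A)\big]\big/v(t).$$
We claim that $D$ extends continuously to the compact space $\mathcal{K}=(\R\cup\{\infty\})\times\Q_0$, with
\begin{equation}\label{boundary}
D(\infty,q)=\begin{cases}0&\hbox{for a local move,}\\ E_q[\omega\,S_{11}^\eps\,\Delta(W;A)]&\hbox{for a global move.}\end{cases}
\end{equation}
Let $(t_j,q_j)\to(t,q)$ with $t$ finite. The laws of $(X,Y)$ converge weakly, and their densities are bounded by $C^{n+1}$. Hence the expectation of every bounded Borel function of $(X,Y)$ converges. By the uniform integrability in Lemma \ref{moments}, so does that of $\omega k\Delta$, which is a fixed function of $(X,Y)$. The same argument shows that (\ref{boundary}) is continuous in $q$.

Now let $|t|\to\infty$. For a local move, (\ref{ratio}) gives $k(T)\le(r\Lambda/|t|)^{\eps_0}$, so $D(t,q)=O(|t|^{\eps-\eps_0})$ uniformly in $q$. For a global move, $v(T)/v(t)\to S_{11}^\eps$ uniformly on $\{\Lambda\le L\}$ for each $L$. Both quantities are at most $\Lambda^\eps$, and
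$$E_q\big[\omega\Lambda^\eps\,\I\{\Lambda>L\}\big]\le L^{\eps-\eps_0}\,E_q[\omega\Lambda^{\eps_0}] .$$
So $D(t,q)\to D(\infty,q)$ uniformly in $q$, which proves the claim.

\medskip
\noindent{\it Step 2: separation.} Call $\eps$ {\it exceptional} if no finite combination $\sum_jc_jD_j$ with $c_j\ge0$ is strictly positive on $\mathcal{K}$. For such an $\eps$, the convex cone of these combinations is disjoint from the open convex cone of strictly positive continuous functions on $\mathcal{K}$. By the Hahn--Banach and Riesz theorems, there is a probability measure $\Pi$ on $\mathcal{K}$ such that $\int D\,d\Pi\le0$ for every move.

Let $\pi$ be the restriction of $\Pi$ to $\R\times\Q_0$, divided by $v(t)$. Local moves have $D(\infty,q)=0$, so part {\bf (b)} of Lemma \ref{obstruction} forces $\pi=0$. Thus $\Pi=\delta_\infty\times\nu$ for a probability measure $\nu$ on $\Q_0$. By (\ref{boundary}) and part {\bf (a)} of that lemma, $\hat q>0$ a.e., and $\hat q$ has a marginal with $M(2x)=\kappa2^{-\eps}M(x)$. Marginals of this kind for two different values of $\eps$ cannot be proportional. By Lemma \ref{unique}, at most one $\eps\in(0,\eps_0)$ is exceptional.

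\medskip
\noindent{\it Step 3: the dominating density.} Let $\eps$ be non-exceptional. By compactness, there are finitely many moves $(k_j,g_j)$ and weights $c_j\ge0$ with $\sum_jc_jD_j\ge c>0$ on $\mathcal{K}$. After rescaling, $\sum_jc_j\le1$. Let $\tilde q$ have standardized form
$$\tilde f=f+\sum_jc_j\,k_j(T)\,(g_j-f).$$
By (\ref{concave}), this is a density, and it lowers the risk by at least
$$v(t)\sum_jc_jD_j(t,q)\ge c\,(1+|t|)^{-\eps}.\eqno\qed$$

\begin{remark}
The density $\tilde q$ depends on the sample only through $(T,A)$, once standardized. So it remains equivariant under changes of scale, and under translations which fix the first coordinate. The guaranteed improvement can be made to decay more slowly than any given power of $|\mu_1|/\Sigma_{11}$. By comparison, the improvement given by the James--Stein estimator decays like $\|\mu\|^{-2}$.
\end{remark}

\subsection{Applications}

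\begin{corollary}\label{known}
Let $q$ be a known bounded density on $\R^d$ with a finite moment of some positive order. In the family $\sigma^{-d}q((y-\mu)/\sigma)$, the MRE predictive density is inadmissible for every $d\ge1$, under $L_{KL}$ for all $n\ge2$ and under $L_2$ for all $n\ge3$.
\end{corollary}
\noindent{\bf Proof.} Apply Theorem \ref{main} in the scalar case with $\Q=\{q\}$. \qed

\medskip
The normal case under $L_{KL}$ is the statement conjectured by Boisbunon and Maruyama (2014). The corollary applies equally to the Cauchy, exponential and uniform families, and to skewed or multimodal shapes.

\begin{corollary}\label{logconcave}
Let the model consist of all log-concave densities on $\R^d$, $d\ge 1$. Every affine equivariant density estimator is inadmissible, under $L_{KL}$ for all $n\ge d+1$ and under $L_2$ for all $n\ge d+2$.
\end{corollary}
\noindent{\bf Proof.} Every log-concave density has the form $q_\theta$ in the matrix case, with $q$ log-concave of mean $0$ and covariance $I_d$. Such densities $q$ are bounded by a constant depending only on $d$ (Lov\'asz and Vempala, 2007), and they satisfy $\int\|z\|^2q=d$. So they lie in a class (\ref{class}), and Theorem \ref{main} applies. \qed

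\begin{example}
Theorem \ref{main} covers Student models with unknown degrees of freedom bounded away from zero, as well as any smoothness class of standardized densities contained in some $\Q_0$. In these models it applies to kernel estimators with an equivariant bandwidth. It also applies to the generalized Bayes estimator obtained from right Haar measure on $G$ and an arbitrary prior on $\Q$, whenever that estimator is defined. Thus no choice of prior on the shape makes the usual invariant prior on location and scale yield an admissible density estimator.
\end{example}

\section{Integrated $L_1$ loss}\label{secL1}

Bayes rules under $L_1$ loss are not posterior means, so Lemma \ref{unique} is of no use here. We work in the scalar case with known shapes and give a direct construction. The shapes of the sample and of $Y$ may differ: we let $Z_1,\ldots,Z_n$ have density $p$ and $V$ have density $q$. The formulas of Section \ref{coord} are unchanged. We now write $S$ for the scalar $S_{11}$, so that $\xi(w)=S^dq(U+Sw)$.

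\subsection{Bayes and minimum risk equivariant estimators}

\begin{proposition}\label{bayesL1}
Let $\xi$ be a non-degenerate random density, and put $H(w,z)=P(\xi(w)>z)$. There are $\lambda\in(0,1)$ and a density $f$ such that, for almost every $w$,
\begin{equation}\label{quantile}
H(w,z)\ge\lambda\ \hbox{ for } 0<z<f(w),\qquad H(w,z)\le\lambda\ \hbox{ for } z>f(w).
\end{equation}
Any such $f$ minimizes $E\int|f-\xi|$ among all densities.
\end{proposition}
\noindent{\bf Proof.} Let $m(\lambda)$ be the Lebesgue measure of $\{(w,z):z>0,\ H(w,z)>\lambda\}$. The function $m$ is non-increasing and right-continuous, and $\int_0^1m=\iint H=1$. It is not constant on $(0,1)$, since otherwise $H\in\{0,1\}$ a.e.\ and $\xi$ would be degenerate. So $\lambda=\inf\{\lambda':m(\lambda')\le1\}$ lies in $(0,1)$, and $m(\lambda)\le1\le m(\lambda-)<\infty$.

Let $f_-(w)$ and $f_+(w)$ be the lengths of the intervals $\{z>0:H(w,z)>\lambda\}$ and $\{z>0:H(w,z)\ge\lambda\}$. Their integrals are $m(\lambda)$ and $m(\lambda-)$. A convex combination $f$ of $f_-$ and $f_+$ is therefore a density, and it satisfies (\ref{quantile}).

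For any density $g$, we have $\int|g-\xi|=2-2\int\min(g,\xi)$. Since $\int g=\int f$,
$$E\int\min(g,\xi)-E\int\min(f,\xi)=\int\!\!\int_{f(w)}^{g(w)}\{H(w,z)-\lambda\}\,dz\,dw\le0.\eqno\qed$$

\medskip
Applied to the posterior law of the true density, the proposition gives a Bayes predictive density: take the pointwise posterior quantile, at the level which makes the total mass one. Applied to the law of $\xi$ given $A=a$, it gives the standardized form $f(\cdot\,;a)$ of an MRE density.

Put $m=d(n-1)$. The configuration $a$ has $a_1=0$ and $\|a_i\|\le1$, and given $A=a$ the pair $(U,S)$ has density
\begin{equation}\label{conditional}
c_a\,s^{m-1}\prod_{i=1}^np(u+sa_i).
\end{equation}
So $(U+Sw,S)$ has a density for every $w$, and $\xi(w)$ has no atom in $(0,\infty)$. In particular $\xi$ is non-degenerate, and the event $E_w=\{\xi(w)>f(w;a)\}$ has conditional probability exactly $\lambda=\lambda(a)$ whenever $f(w;a)>0$.

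\subsection{Improvements on the minimum risk equivariant estimator}

We assume the following.
\begin{enumerate}
\item[{\bf (i)}] The densities $p$ and $q$ are bounded, $p(z)=O(\|z\|^{-d})$ as $\|z\|\to\infty$, and $p$ has a finite moment of some positive order.
\item[{\bf (ii)}] There is a set $\Omega$ of unit vectors, of positive surface measure, such that for all $e\in\Omega$, $u,u'\in\R^d$ and $0<s<s'$,
$$s^dq(u+sre)>(s')^dq(u'+s're)\qquad\hbox{for all sufficiently large } r .$$
\end{enumerate}
For $d=1$, condition {\bf (ii)} concerns one of the two tails.

\begin{example}
Condition {\bf (ii)} holds if $q(z)\sim c\|z\|^{-d-\nu}$ for some $c,\nu>0$, since the ratio of the two sides tends to $(s'/s)^\nu$. It also holds for every positive log-concave $q$. Indeed, with $\vartheta=s/s'$ and $z=(u-\vartheta u')/(1-\vartheta)$, we have $q(u+sre)\ge q(z)^{1-\vartheta}q(u'+s're)^\vartheta$, and $q(u'+s're)\to0$. For the exponential density it holds with $e=1$. It fails if $q$ has bounded support.
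\end{example}

Until the last step of the proof of Theorem \ref{mainL1}, all probabilities and expectations are conditional on $A=a$. Here $a$ is fixed, (\ref{conditional}) is a density, and $E\Lambda^{\eps_0}<\infty$. By Lemma \ref{moments} with $\omega=1$, this covers almost every $a$. Let $s_*$ be the least number with $P(S<s_*)=\lambda$. For a density $g$, define
$$J(g)=\int g(w)\,\I_{E_w}\,dw,\qquad\hbox{and put}\qquad\psi=\I\{S<s_*\}-J(f).$$
Then $0\le J(f)\le1$ and $E\psi=0$. Also $\psi\ge0$ on $\{S<s_*\}$, and $\psi\le0$ on $\{S\ge s_*\}$. Finally, $J(f)$ is at most the $f$-probability of $\{w:f(w)<S^d\sup q\}$, so there is $s_1\in(0,s_*/4)$ such that $\psi\ge1/2$ on $\{S<s_1\}$.

\begin{lemma}\label{tail}
For every $\eta>0$, the set $B_\eta=\{w:f(w)>0,\ P(E_w\triangle\{S<s_*\})\le\eta\}$ has positive Lebesgue measure.
\end{lemma}
\noindent{\bf Proof.} Take $w=re$ with $e\in\Omega$, and let $r\to\infty$. By {\bf (ii)}, $P(\xi(w)>0)\to1$. So (\ref{quantile}) gives $f(w)>0$ for large $r$, and then $P(E_w)=\lambda$. The events $\{S<s_*\}\setminus E_w$ and $E_w\setminus\{S<s_*\}$ thus have a common probability $b_w$.

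Let $(U',S',\xi')$ be an independent copy of $(U,S,\xi)$. If the first event occurs for the original and the second for the copy, then $S<S'$ and $\xi(w)\le f(w)<\xi'(w)$. Hence $b_w^2\le P(S<S',\ \xi(w)\le\xi'(w))$, which tends to $0$ by {\bf (ii)}. So $B_\eta$ contains a terminal segment of every ray with direction in $\Omega$. \qed

\begin{lemma}\label{drift}
For all sufficiently large $r$, \ $\inf_{t\in\R}E[\psi\,\ell_r(T)]>0$.
\end{lemma}
\noindent{\bf Proof.} Suppose first that $|t|\ge rs_*/2$, and put $y=|t|/r$. We have
$$|\ell_r(T)-\log^+(y/S)|\le\log\{1+|U_1|/(rS)\}.$$
The right side does not involve $t$, and its expectation tends to $0$ as $r\to\infty$. Since $E\psi=0$,
$$E[\psi\log^+(y/S)]=E\big[\psi\,\{\log^+(y/S)-\log^+(y/s_*)\}\big]\ge\tfrac12\log2\;P(S<s_1).$$
Indeed, the two factors in the middle expectation have the same sign, and the second is at least $\log2$ on $\{S<s_1\}$. The lower bound is positive by (\ref{cluster}) and (\ref{conditional}). This settles the first range of $t$.

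Now let $|t|<rs_*/2$ and $r\ge4$. The sign pattern of $\psi$ gives
\begin{equation}\label{split}
E[\psi\,\ell_r(T)]\ge\tfrac12E[\ell_r(T)\,\I\{S<s_1\}]-E[\ell_r(T)\,\I\{S\ge s_*\}].
\end{equation}
By (\ref{cluster}) and absolute continuity, there is $\zeta>0$ such that, for all $t$ and all $s<\zeta$,
$$\int_{|t+u_1|>\zeta}\prod_ip(u+sa_i)\,du\ge\tfrac12\int p^n .$$
On $\{S<\zeta/(2r),\ |t+U_1|>\zeta\}$ we have $\ell_r(T)\ge\log2$. By (\ref{conditional}), the first term of (\ref{split}) is therefore at least $c\,r^{-m}$ for large $r$, with $c>0$ independent of $t$ and $r$.

On $\{S\ge s_*\}$ we have $|t|<rS/2$, and so $\ell_r(T)\le\log^+\{2\|U\|/(rS)\}$. Where this bound is positive, $\|U\|>rs_*/2$ and $S<\|U\|/2$, so that $\|U+Sa_i\|\ge\|U\|/2$. Apply {\bf (i)} to the factors with $i\ge2$ in (\ref{conditional}). The second term of (\ref{split}) is then at most a constant times
$$\int_{\|u\|>rs_*/2}\frac{p(u)}{\|u\|^{m}}\int_0^{2\|u\|/r}s^{m-1}\log\frac{2\|u\|}{rs}\,ds\,du=\frac{2^m}{m^2r^m}\int_{\|u\|>rs_*/2}p(u)\,du .$$
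This is $o(r^{-m})$ and does not involve $t$, which completes the proof. \qed

\begin{theorem}\label{mainL1}
Let $d\ge1$ and $n\ge2$, and assume {\bf (i)} and {\bf (ii)}. Under $L_1$ loss, every equivariant predictive density is inadmissible. More precisely, the MRE density has strictly larger risk, at every $(\mu,\sigma)$, than the density with standardized form
\begin{equation}\label{improved}
\tilde f=f+\delta\,k(T)\,\Big(f-\frac{f\,\I_{B_\eta}}{\int_{B_\eta}f}\Big),\qquad k(T)=\max\Big(1,\frac{|T|}{r}\Big)^{-\eps},
\end{equation}
for suitable positive $r,\eps,\eta,\delta$ depending only on $A$.
\end{theorem}
\noindent{\bf Proof.} By Lemma \ref{drift}, choose $r\ge1$ and $c_0>0$ with $E[\psi\,\ell_r(T)]\ge c_0$ for all $t$. We have $k=e^{-\eps\ell_r}$. Using $E\psi=0$, $|\psi|\le1$, (\ref{ratio}) and $|1-e^{-z}-z|\le z^2e^{|z|}$, we get
$$-\frac{E[\psi\,k(T)]}{k(t)}=E\big[\psi\,\{1-e^{-\eps(\ell_r(T)-\ell_r(t))}\}\big]\ge\eps c_0-\eps^2E[\Lambda^\eps\log^2\Lambda].$$
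Fix $\eps\le\eps_0/2$ so small that the right side is at least $\eps c_0/2$.

Put $F=\int_{B_\eta}f$, which is positive by Lemma \ref{tail}, and let $g=f\,\I_{B_\eta}/F$. For $\delta\le F$, (\ref{improved}) is a density, and $|f-g|\le f/F$. We use the elementary inequality
$$\min(f+h,\xi)-\min(f,\xi)\ge h\,\I\{\xi>f\}-|h|\,\I\{|\xi-f|\le|h|\}$$
with $h=\delta k(T)(f-g)$. It shows that $\tilde f$ lowers the loss by at least
$$2\delta\,k(T)\,\{J(f)-J(g)-e_\delta\}\ \ge\ 2\delta\,k(T)\,\{-\psi-e'_\eta-e_\delta\},$$
where
$$e_\delta=\int(f+g)\,\I\{|\xi-f|\le\delta f/F\}\,dw,\qquad e'_\eta=\big|J(g)-\I\{S<s_*\}\big| .$$
Both errors lie in $[0,2]$. The definition of $B_\eta$ gives $Ee'_\eta\le\eta$. For fixed $\eta$, we have $Ee_\delta\to0$ as $\delta\to0$, because $\xi(w)$ has no positive atom. By (\ref{ratio}) and the Cauchy--Schwarz inequality,
$$E[k(T)(e'_\eta+e_\delta)]\le k(t)\,\{E\Lambda^{2\eps}\}^{1/2}\,\{E(e'_\eta+e_\delta)^2\}^{1/2}.$$
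Choose $\eta$, and then $\delta$, so that this is at most $k(t)\,\eps c_0/4$. Then $\tilde f$ lowers the conditional risk by at least $c\,k(t)$ for all $t$, with $c=\delta\eps c_0/2>0$.

It remains to make these choices measurable in $a$. All of $r,\eps,\eta,\delta,c$ may be taken rational. The objects $f,\lambda,s_*,B_\eta$ depend measurably on $a$, and the conditional risk reduction is continuous in $t$. So, for each rational quintuple, the set of $a$ for which $\delta\le F$ and the reduction is at least $c\,k(t)$ for all $t$ is measurable. Assign to $a$ the first suitable quintuple in a fixed enumeration. The law of $A$ is free of $\theta$, so averaging over $A$ gives a strictly positive reduction at every $\theta$. Every equivariant density has risk at least that of the MRE density, and is therefore dominated as well. \qed

\begin{remark}
The density (\ref{improved}) removes mass from the far tail of the MRE density and spreads it in proportion to $f$. It removes most when the sample lies near the origin relative to its own spread, and least when $|T|$ is large. Lemma \ref{drift} explains why: a large $|T|$ is evidence that the sample spread understates $\sigma$.
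\end{remark}

\section{Concluding Remarks}

When location and scale are both unknown, equivariance and admissibility are incompatible for density estimation under $L_2$ and Kullback--Leibler losses, over any class of shapes satisfying (\ref{class}). The threshold $d\ge3$ of the known scale normal theory plays no role. The same is true under $L_1$ loss for the known shapes of Section \ref{secL1}. For a known shape, the MRE density is minimax by the Hunt--Stein theorem (Kiefer, 1957), so our improvements on it are minimax as well.

Several questions remain. The dominating density of Theorem \ref{main} comes from a separation argument and depends on $(C,\alpha)$. We have not quantified the constant in (\ref{gain}), and we do not claim that the dominating density is itself admissible. That theorem also uses the fact that $Y$ has the same law as the observations. Under $L_1$ loss, unknown shapes and densities $q$ with bounded support are not covered. Explicit generalized Bayes improvements for general $q$ would be of particular interest.

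\section{Appendix}

{\bf A.1. Proof of Lemma \ref{moments}.} All bounds below are uniform over $q\in\Q_0$. Both $|U_1|$ and $S_{11}$ are at most $n\sum_i\|Z_i\|$, so they have bounded moments of order $\alpha$. Also $S_{11}\ge|Z_{21}-Z_{11}|$, and for $z,L>0$,
$$P(|Z_{21}-Z_{11}|\le z)\le P(\|Z_2\|>L)+2^dC\,zL^{d-1}\le CL^{-\alpha}+2^dC\,zL^{d-1}.$$
Taking $L=z^{-1/d}$ shows that $1/S_{11}$ has a bounded moment of some positive order. By H\"older's inequality, $E\Lambda^{12\eps_0}$ is bounded for some $\eps_0\in(0,1)$. Since
$$E(\omega\Lambda^{\eps_0})^{4/3}\le(E\omega^{3/2})^{8/9}\,(E\Lambda^{12\eps_0})^{1/9},$$
it remains to bound $E|S|^{-3/2}$ when $n\ge n_0+1$. Given $Z_1$, the differences $Z_i-Z_1$, $i\ge2$, are independent with densities bounded by $C$.

In the scalar case, $|S|$ is the $d$th power of the norm of the vector of differences. This vector has a bounded density on $\R^{d(n-1)}$, and $3d/2<d(n-1)$ for $n\ge3$, which gives the bound.

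In the matrix case, we use the following theorem (Paouris and Pivovarov, 2016). Let $\zeta_1,\ldots,\zeta_N$ be independent in $\R^d$ with densities bounded by $1$, and let $B\subset\R^N$ be compact and convex. Then the volume of $[\zeta_1\cdots\zeta_N]B$ is stochastically at least as large as it is when the $\zeta_i$ are uniform on the centred Euclidean ball of volume $1$.

When $B$ is the unit ball, this volume is proportional to $\det(\sum_i\zeta_i\zeta_i')^{1/2}$. After rescaling, it therefore suffices to bound $E|S|^{-3/2}$ when the differences are uniform on a fixed ball. Their density is then at most a constant multiple of the standard normal density. For standard normal differences, $|S|^2$ is a product of independent $\chi^2_{n-j}$ variables, $j=1,\ldots,d$. Each has a finite moment of order $-3/4$, because $n-d\ge2$. \qed

\section*{References}
{\small
\begin{description}
\item Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. {\it J. Roy. Statist. Soc. Ser. B}, {\bf 36}, 192--236.
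\item Bhagwat, P. and Marchand, \'E. (2022). Predictive density estimators with integrated $L_1$ loss. arXiv:2210.00972.
\item Boisbunon, A. and Maruyama, Y. (2014). Inadmissibility of the best equivariant predictive density in the unknown variance case. {\it Biometrika}, {\bf 101}, 733--740.
\item Brown, L.D. (1968). Inadmissibility of the usual estimators of scale parameters in problems with unknown location and scale parameters. {\it Ann. Math. Statist.}, {\bf 39}, 29--48.
\item Brown, L.D. (1980). A necessary condition for admissibility. {\it Ann. Statist.}, {\bf 8}, 540--544.
\item Brown, L.D., George, E.I. and Xu, X. (2008). Admissible predictive density estimation. {\it Ann. Statist.}, {\bf 36}, 1156--1170.
\item Eaton, M.L. (1989). {\it Group Invariance Applications in Statistics}. Institute of Mathematical Statistics, Hayward.
\item Fourdrinier, D., Marchand, \'E. and Strawderman, W.E. (2019). On efficient prediction and predictive density estimation for normal and spherically symmetric models. {\it J. Multivariate Anal.}, {\bf 173}, 18--25.
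\item Kato, K. (2009). Improved prediction for a multivariate normal distribution with unknown mean and variance. {\it Ann. Inst. Statist. Math.}, {\bf 61}, 531--542.
\item Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. {\it Ann. Math. Statist.}, {\bf 28}, 573--601.
\item Komaki, F. (2006). Shrinkage priors for Bayesian prediction. {\it Ann. Statist.}, {\bf 34}, 808--819.
\item Komaki, F. (2007). Bayesian prediction based on a class of shrinkage priors for location-scale models. {\it Ann. Inst. Statist. Math.}, {\bf 59}, 135--146.
\item Komaki, F. (2026). Bayesian prediction in Gamma models: admissibility and infinitesimal prediction. arXiv:2606.18700.
\item Kubokawa, T., Marchand, \'E. and Strawderman, W.E. (2014). On predictive density estimation for location families under integrated $L_2$ and $L_1$ losses. arXiv:1408.5297.
\item Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. {\it Random Structures Algorithms}, {\bf 30}, 307--358.
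\item Maruyama, Y. and Strawderman, W.E. (2012). Bayesian predictive densities for linear regression models under $\alpha$-divergence loss: some results and open problems. {\it IMS Collections}, {\bf 8}, 42--56.
\item Paouris, G. and Pivovarov, P. (2016). Randomized isoperimetric inequalities. arXiv:1607.00519.
\item Stein, C. (1964). Inadmissibility of the usual estimator for the variance of a normal distribution with unknown mean. {\it Ann. Inst. Statist. Math.}, {\bf 16}, 155--160.
\item Takanashi, K. and McAlinn, K. (2026). An entropy-energy identity for predictive Kullback--Leibler regret in infinitely divisible location models. arXiv:2605.27253.
\end{description}
}

\end{document}
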